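\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand*{\W}{\mathsf{W}}
\newcommand*{\St}{\mathsf{S}}

\begin{document}

\title[Cycles and isolated points]{Cycles and isolated points: Schur-positive oriented posets that are not skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented poset is a finite poset in which each covering relation is declared to be weak or strict. Its generating function generalizes the skew Schur functions. McNamara showed that this function can be symmetric for posets other than skew shapes, but that among cylindric shapes only the skew shapes give Schur-positive functions. This leaves the question of whether Schur positivity characterizes skew shapes among all oriented posets. This paper shows that it does not: a certain pentagon, together with sufficiently many isolated points, has a Schur-positive generating function. More precisely, a closed ribbon is a component of some Schur-positive oriented poset if and only if its number of weak edges is odd. The proof gives an explicit bound on the number of isolated points required.
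\end{abstract}

\maketitle

\section{Introduction}

Stanley's theory of $(P,\omega)$-partitions \cite{stanley_ordered} enumerates the order-preserving maps from a finite poset to the positive integers that increase strictly along certain edges of the Hasse diagram. The strict edges are specified by a labelling $\omega$. Semistandard Young tableaux of skew shape are the motivating example, and Stanley conjectured that skew shapes are the only labelled posets whose generating functions are symmetric. Malvenuto \cite{malvenuto} proved that they are the only ones whose linear extensions form a union of plactic classes.

Nothing in the definition of the generating function requires the strict edges to come from a labelling. Choosing them freely gives the \emph{oriented posets} studied by McNamara \cite{mcnamara}. This larger class includes the cylindric shapes of Gessel and Krattenthaler \cite{gessel_krattenthaler}, whose generating functions are symmetric and were related by Postnikov \cite{postnikov} to the quantum cohomology of Grassmannians. Thus symmetry does not characterize skew shapes among oriented posets. McNamara showed that it does not characterize disjoint unions of cylindric shapes either, and that positivity in the basis of fundamental quasi-symmetric functions does not force an oriented poset to come from a labelling. On the other hand, he proved that a cylindric shape has a Schur-positive generating function only if it is a skew shape \cite[\S~5]{mcnamara}. These results leave the following counterpart of Stanley's conjecture.

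\begin{question}
\label{q:main}
Is every oriented poset with a Schur-positive generating function isomorphic to a skew shape?
\end{question}

This paper answers Question~\ref{q:main} in the negative. The counterexamples are built from the thinnest cylindric shapes, the \emph{closed ribbons}, whose Hasse diagrams are cycles. The Schur expansion of a closed ribbon contains an alternating sum of hooks. It turns out that the negative terms can be absorbed by adding further components to the poset exactly when the ribbon has an odd number of weak edges, and that in this case isolated points suffice (Theorem~\ref{thm:main}). The resulting posets do not come from labellings, so they have no bearing on Stanley's conjecture itself.

Adding an isolated point multiplies the generating function by $x_1+x_2+\cdots$. The idea of obtaining positive coefficients by multiplying by a high power of this sum comes from P\'olya's theorem on positive forms \cite{polya}. For Schur coefficients, the relevant approximation is that of Vershik and Kerov \cite{vershik_kerov}, which is used here in the exact form due to Olshanski, Regev, and Vershik \cite{orv}. The approximation alone is not enough, because its main term can vanish. The shapes for which the main term is small are handled by a termwise comparison in a formula of Okounkov and Olshanski \cite{oo}.

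Section~\ref{sec:ribbons} computes the main term, Section~\ref{sec:points} proves the two estimates, and Section~\ref{sec:main} deduces the classification.

\section{Preliminaries and notation}
\label{sec:prelim}

\subsection{Oriented posets}

An \emph{oriented poset} is a finite poset $P$ in which each edge of the Hasse diagram is designated \emph{weak} or \emph{strict}. Its generating function is
\[
K_P=\sum_{\sigma}\prod_{v\in P}x_{\sigma(v)},
\]
where $\sigma$ ranges over the order-preserving maps $P\to\{1,2,\ldots\}$ that take different values at the two ends of each strict edge. Disjoint union is written $P+Q$; clearly $K_{P+Q}=K_PK_Q$. An oriented poset \emph{comes from a labelling} if there is an injection $\omega:P\to\mathbb{Z}$ such that an edge $u\lessdot v$ is weak exactly when $\omega(u)<\omega(v)$.

A \emph{skew shape}, connected or not, is viewed as an oriented poset in which each cell is covered weakly by its right neighbour and strictly by the cell beneath it. It comes from a labelling: number the cells along the rows, starting with the bottom row. Its generating function is a skew Schur function.

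\subsection{Symmetric functions}

The notation $h_r$, $e_r$, $p_r$, $s_\lambda$ follows \cite[ch.~I]{macdonald}. A symmetric function is \emph{Schur-positive} if it is a non-negative linear combination of Schur functions. By the Littlewood--Richardson rule, skew Schur functions are Schur-positive, and so are products of Schur-positive functions.

Let $a=(a_1,\ldots,a_d)$ and $b=(b_1,\ldots,b_e)$ be sequences of non-negative real numbers. The \emph{supersymmetric specialization} $F\mapsto F(a|b)$ is the ring homomorphism given by
\[
p_r(a|b)=\sum_i a_i^r+(-1)^{r-1}\sum_i b_i^r.
\]
It satisfies
\[
\sum_{r\geq0}h_r(a|b)z^r=\frac{\prod_i(1+b_iz)}{\prod_i(1-a_iz)},
\qquad
s_\lambda(a|b)=\sum_{\mu\subseteq\lambda}s_\mu(a)\,s_{\lambda'/\mu'}(b).
\]
In particular, Schur functions take non-negative values. Since every $s_\mu$ occurs in $p_1^{|\mu|}$ with a positive integer coefficient,
\begin{equation}
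\label{eq:trivial}
0\leq s_\mu(a|b)\leq p_1(a|b)^{|\mu|}.
\end{equation}

\subsection{Standard skew tableaux}

Let $f^{\lambda/\mu}$ be the number of standard tableaux of shape $\lambda/\mu$, taken to be $0$ if $\mu\not\subseteq\lambda$. For $\mu\vdash n$ and $\lambda\vdash m$ with $m\geq n$, the Pieri rule shows that $f^{\lambda/\mu}$ is the coefficient of $s_\lambda$ in $p_1^{m-n}s_\mu$. Define
\[
t_\mu(\lambda)=m(m-1)\cdots(m-n+1)\,\frac{f^{\lambda/\mu}}{f^\lambda}.
\]
Two known formulae for these numbers are needed. A \emph{reverse tableau} has positive integer entries that decrease weakly along rows and strictly down columns.

\begin{theorem}[{\cite[Theorems~8.1 and~11.1]{oo}}]
\label{thm:oo}
With $T$ ranging over the reverse tableaux of shape $\mu$,
\[
t_\mu(\lambda)=\sum_T\prod_{(i,j)\in\mu}\bigl(\lambda_{T(i,j)}-j+i\bigr).
\]
\end{theorem}

If $\lambda$ has $d$ cells on its main diagonal, its \emph{modified Frobenius coordinates} are
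\[
a_i=\lambda_i-i+\tfrac12,\qquad b_i=\lambda'_i-i+\tfrac12\qquad(1\leq i\leq d).
\]
Both sequences are positive and decreasing, and $p_1(a|b)=|\lambda|$.

\begin{theorem}[{\cite[\S\S~1--2]{orv}}]
\label{thm:orv}
Let $a$ and $b$ be the modified Frobenius coordinates of $\lambda$. Then
\[
t_{(p+1,1^q)}(\lambda)=\sum_{i=0}^{p}\sum_{j=0}^{q}c_{p,i}\,c_{q,j}\,s_{(i+1,1^j)}(a|b),
\]
where the numbers $c_{p,i}$ are defined by
\[
\sum_{i=0}^p c_{p,i}z^i=\prod_{r=1}^{p}\bigl(z-r+\tfrac12\bigr).
\]
\end{theorem}

\section{Closed ribbons}
\label{sec:ribbons}

This section defines closed ribbons and evaluates their generating functions under supersymmetric specializations. This is where the parity of the number of weak edges enters.

\subsection{Definition}

Let $w=w_1\cdots w_n$ be a word containing $\ell$ letters $\W$ and $k$ letters $\St$, and read subscripts modulo $n$. Define
\[
K_w=\sum x_{u_1}\cdots x_{u_n},
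\]
summed over the sequences of positive integers such that $u_i\leq u_{i+1}$ when $w_i=\W$ and $u_i>u_{i+1}$ when $w_i=\St$.

Suppose that $k,\ell\geq2$. The \emph{closed ribbon} $R_w$ has elements $v_1,\ldots,v_n$, a weak edge $v_i\lessdot v_{i+1}$ whenever $w_i=\W$, and a strict edge $v_{i+1}\lessdot v_i$ whenever $w_i=\St$. The condition $k,\ell\geq2$ ensures that these are the covering relations of a partial order. Clearly $K_{R_w}=K_w$. Closed ribbons are called cylindric ribbons in \cite{mcnamara}. For example, with strict edges drawn doubled, $R_{\W\W\W\St\St}$ is the following pentagon:
\begin{equation}
\label{eq:pentagon}
\begin{tikzpicture}[baseline=11mm,x=10mm,y=8mm,
  every node/.style={circle,draw,inner sep=.4mm,font=\small}]
\node (1) at (0,0) {$v_1$};
\node (2) at (-1,1) {$v_2$};
\node (3) at (-1,2) {$v_3$};
\node (4) at (0,3) {$v_4$};
\node (5) at (1,1.5) {$v_5$};
\draw (1)--(2)--(3)--(4);
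\draw[double distance=1.5pt] (1)--(5)--(4);
\end{tikzpicture}
\end{equation}

\begin{lemma}
\label{lem:notskew}
An oriented poset that has a closed ribbon as a component does not come from a labelling. In particular, it is not isomorphic to a skew shape.
\end{lemma}

\begin{proof}
A labelling would satisfy $\omega(v_i)<\omega(v_{i+1})$ both when $w_i=\W$ and when $w_i=\St$. This is impossible around a cycle.
\end{proof}

\subsection{Supersymmetric values}

Given $a$ and $b$ as in Section~\ref{sec:prelim}, consider the ordered alphabet
\[
1<\cdots<d<\bar1<\cdots<\bar e,
\]
in which $i$ has weight $a_i$ and $\bar\imath$ has weight $b_i$. The weight of a sequence of letters is the product of their weights. Write $u\preceq v$ if either $u<v$, or $u=v$ and this letter is unbarred. A \emph{filling} of $w$ is a sequence of letters $u_1,\ldots,u_n$ such that, for every $i$ modulo $n$,
\[
u_i\preceq u_{i+1}\iff w_i=\W.
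\]
Let $Z_w(a|b)\geq0$ be the total weight of all fillings.

\begin{proposition}
\label{prop:super}
The function $K_w$ is symmetric, and
\[
K_w(a|b)=Z_w(a|b)+(-1)^{\ell-1}\sum_i b_i^n.
\]
\end{proposition}

\begin{proof}
Let $S=\{\,i:w_i=\St\,\}$. For a non-empty set $T\subseteq S$, deleting the edges $\{i,i+1\}$ with $i\in T$ cuts the $n$-cycle into paths. Let $h_T$ be the product of the functions $h_r$, where $r$ runs through the numbers of vertices of these paths. The condition $u_i>u_{i+1}$ is the negation of $u_i\leq u_{i+1}$, so inclusion--exclusion gives
\begin{equation}
\label{eq:inclexcl}
K_w=(-1)^kp_n+\sum_{\emptyset\neq T\subseteq S}(-1)^{k-|T|}h_T.
\end{equation}
The first term corresponds to $T=\emptyset$: a sequence that is weakly increasing all the way around the cycle is constant. Hence $K_w$ is symmetric.

Now apply the same argument to fillings. The sequences $u_1\preceq\cdots\preceq u_r$ are the weakly increasing sequences with no repeated barred letter, so their total weight is $h_r(a|b)$. A sequence satisfying $u_i\preceq u_{i+1}$ all the way around the cycle is constant and unbarred. Thus
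\[
Z_w(a|b)=(-1)^k\sum_ia_i^n+\sum_{\emptyset\neq T\subseteq S}(-1)^{k-|T|}h_T(a|b).
\]
Comparison with \eqref{eq:inclexcl} gives $K_w(a|b)-Z_w(a|b)=(-1)^{k+n-1}\sum_ib_i^n$. The result follows since $n=k+\ell$.
\end{proof}

\subsection{Schur expansions}

For $0\leq k<n$, define
\[
H_{n,k}=\sum_{j=k}^{n-1}(-1)^{j-k}s_{(n-j,1^j)}.
\]
The next two results are due to McNamara. The short proof of the first is included because it is all that is needed to answer Question~\ref{q:main}.

\begin{lemma}[{\cite[\S~5]{mcnamara}}]
\label{lem:hook}
For $0\leq k<n$, the equality $K_{\W^{n-k}\St^k}=H_{n,k}$ holds.
\end{lemma}

\begin{proof}
For $k=0$, this is the hook expansion of $p_n$. Let $k\geq1$. The words $\W^{n-k}\St^k$ and $\W^{n-k+1}\St^{k-1}$ differ in one position, so the sum of their generating functions enumerates the sequences with
\[
u_{n-k+2}>\cdots>u_n>u_1\leq\cdots\leq u_{n-k+1}.
\]
These are the semistandard tableaux of shape $(n-k+1,1^{k-1})$. Since also $H_{n,k}+H_{n,k-1}=s_{(n-k+1,1^{k-1})}$, the result follows by induction on $k$.
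\end{proof}

\begin{theorem}[{\cite[\S~5]{mcnamara}}]
\label{thm:mcnamara}
If $R_w$ is a closed ribbon with $n$ elements and $k$ strict edges, then $K_w-H_{n,k}$ is Schur-positive.
\end{theorem}

For instance, the pentagon \eqref{eq:pentagon} has generating function
\[
H_{5,2}=s_{311}-s_{2111}+s_{11111},
\]
and $K_{\W\W\St\W\St}=s_{32}+H_{5,2}$.

\section{Adding isolated points}
\label{sec:points}

Throughout this section, $k,\ell\geq2$ and $n=k+\ell$. Let $\lambda$ be a partition of $m\geq n$, and write
\[
t_j=t_{(n-j,1^j)}(\lambda),\qquad
\Theta(\lambda)=\sum_{j=k}^{n-1}(-1)^{j-k}t_j,\qquad
\rho(\lambda)=\sum_{i>k}\lambda_i.
\]
The coefficient of $s_\lambda$ in $p_1^{m-n}H_{n,k}$ is a positive multiple of $\Theta(\lambda)$. The proof that $\Theta(\lambda)\geq0$ divides into two cases according to the size of $\rho(\lambda)$, the number of cells below row $k$.

\subsection{Shapes with few cells below row \texorpdfstring{$k$}{k}}

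\begin{lemma}
\label{lem:few}
If $m\geq n^3$ and $\rho(\lambda)\leq m/n^2$, then
\[
t_k\geq t_{k+1}\geq\cdots\geq t_{n-1}\geq0,
\]
and so $\Theta(\lambda)\geq0$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(\lambda)$. For each $i$ with $\lambda_i>0$, put
\begin{align*}
A_p(i)&=\sum_{i=i_0\geq i_1\geq\cdots\geq i_p\geq1}\ \prod_{r=0}^{p}(\lambda_{i_r}-r),\\
L_q(i)&=\sum_{i>j_1>\cdots>j_q\geq1}\ \prod_{r=1}^{q}(\lambda_{j_r}+r).
\end{align*}
Group the reverse tableaux in Theorem~\ref{thm:oo} by their corner entry $i$. Those with $\lambda_i=0$ contribute nothing, so
\begin{equation}
\label{eq:armleg}
t_q=\sum_{i\,:\,\lambda_i>0}A_{n-1-q}(i)\,L_q(i).
\end{equation}

In a summand of $A_p(i)$, the factors $\lambda_{i_r}-r$ are integers, the first is positive, and each is at least its predecessor minus $1$. So if some factor is negative, an earlier one is zero. Hence every summand is non-negative. For $p\geq1$, keeping only the summands with $i_p=1$ gives
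\begin{equation}
\label{eq:arm}
A_p(i)\geq(\lambda_1-p)\,A_{p-1}(i).
\end{equation}

Let $k\leq q\leq n-2$, and consider the summand of $L_{q+1}(i)$ indexed by $j_1>\cdots>j_{q+1}$. Then $j_1\geq q+1>k$. Every $\lambda_{j_r}$ is at least $1$, because $j_r<i$. Therefore $\lambda_{j_1}+1\leq2\lambda_{j_1}$ and
\[
\lambda_{j_{r+1}}+r+1\leq\frac{r+2}{r+1}\,(\lambda_{j_{r+1}}+r)\qquad(1\leq r\leq q).
\]
The product of these $q$ fractions is $(q+2)/2\leq n/2$. So the summand is at most $n\lambda_{j_1}$ times the summand of $L_q(i)$ indexed by $j_2>\cdots>j_{q+1}$. Summing gives
\begin{equation}
\label{eq:leg}
L_{q+1}(i)\leq n\rho\,L_q(i).
\end{equation}

Since $\lambda_1\geq(m-\rho)/k$ and $k\leq n-2$, the hypotheses imply that
\[
\lambda_1-n\rho\geq m\Bigl(\frac{1-n^{-2}}{n-2}-\frac1n\Bigr)
=\frac{m(2n-1)}{n^2(n-2)}\geq\frac{2m}{n^2}\geq n.
\]
Let $p=n-1-q$. Then $n\rho\leq\lambda_1-p$, so \eqref{eq:arm} and \eqref{eq:leg} give
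\[
A_{p-1}(i)\,L_{q+1}(i)\leq(\lambda_1-p)\,A_{p-1}(i)\,L_q(i)\leq A_p(i)\,L_q(i).
\]
By \eqref{eq:armleg}, it follows that $t_{q+1}\leq t_q$. Finally, $t_{n-1}\geq0$ by definition.
\end{proof}

\subsection{Shapes with many cells below row \texorpdfstring{$k$}{k}}

Unlike the preceding lemma, the next one depends on the parity of $\ell$.

\begin{lemma}
\label{lem:mainterm}
Suppose that $\ell$ is odd, and let $a$ and $b$ be the modified Frobenius coordinates of $\lambda$. Then
\[
H_{n,k}(a|b)\geq\bigl(\rho(\lambda)/n^2\bigr)^n.
\]
\end{lemma}

\begin{proof}
Let $w=\W^\ell\St^k$. By Lemma~\ref{lem:hook} and Proposition~\ref{prop:super},
\begin{equation}
\label{eq:positive}
H_{n,k}(a|b)=Z_w(a|b)+\sum_ib_i^n,
\end{equation}
which is a sum of non-negative terms. Call a letter \emph{late} if it is not one of the unbarred letters $1,\ldots,k$, and let
\[
B=\sum_{i>k}a_i+\sum_ib_i
\]
be the sum of the weights of the late letters. A cell $(i,j)$ of $\lambda$ with $i>k$ contributes $1$ to $a_i$ if $j>i$, contributes $1$ to $b_j$ if $j<i$, and contributes $\frac12$ to each of $a_i$ and $b_i$ if $j=i$. Hence $B\geq\rho(\lambda)$, and it suffices to show that \eqref{eq:positive} is at least $(B/n^2)^n$. This is clear if $B=0$. Otherwise, there are three cases.
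\begin{enumerate}
\item Some $b_i$ is at least $B/n^2$. Then the term $b_i^n$ gives the bound.

\item Some $a_i$ with $i>k$ is at least $B/n^2$. Then so are $a_1,\ldots,a_{k+1}$. The sequence
\[
1,\ \underbrace{k+1,\ldots,k+1}_{\text{$\ell$ times}},\ k,\ k-1,\ldots,\ 2
\]
is a filling of $w$, and its weight is at least $(B/n^2)^n$.

\item Every late letter has weight less than $B/n^2$. Choosing letters one at a time shows that the sequences of $n$ distinct late letters have total weight at least
\[
\prod_{r=0}^{n-1}\Bigl(B-\frac{rB}{n^2}\Bigr)
\geq B^n\Bigl(1-\frac{1}{n^2}\binom n2\Bigr)\geq\frac{B^n}{2}.
\]
Any $n$ distinct letters can be arranged as a filling of $w$, using a linear extension of $R_w$. Hence $Z_w(a|b)\geq B^n/(2\cdot n!)\geq(B/n^2)^n$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem:many}
If $\ell$ is odd, $m\geq n^{5n}$, and $\rho(\lambda)\geq m/n^2$, then $\Theta(\lambda)\geq0$.
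\end{lemma}

\begin{proof}
Let $a$ and $b$ be the modified Frobenius coordinates of $\lambda$, and let $p+q=n-1$. In Theorem~\ref{thm:orv}, the term with $(i,j)=(p,q)$ is $s_{(p+1,1^q)}(a|b)$. In every other term, the Schur function has degree at most $n-1$, so its value lies between $0$ and $m^{n-1}$ by \eqref{eq:trivial}. Furthermore,
\[
\sum_{i=0}^p|c_{p,i}|=\prod_{r=1}^p\bigl(r+\tfrac12\bigr)\leq n^p,
\]
and similarly for $q$. Hence
\[
\bigl|t_q-s_{(n-q,1^q)}(a|b)\bigr|\leq n^{n-1}m^{n-1}.
\]
There are fewer than $n$ terms in $\Theta(\lambda)$, so Lemma~\ref{lem:mainterm} gives
\[
\Theta(\lambda)\geq H_{n,k}(a|b)-n^nm^{n-1}\geq\frac{m^n}{n^{4n}}-n^nm^{n-1}\geq0.\qedhere
\]
\end{proof}

Combining the two cases yields the following result.

\begin{proposition}
\label{prop:sufficient}
Let $R_w$ be a closed ribbon with $n$ elements and an odd number of weak edges. Then $p_1^NK_w$ is Schur-positive for all $N\geq n^{5n}$.
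\end{proposition}

\begin{proof}
Let $k$ be the number of strict edges and let $m=n+N$. By Lemmata~\ref{lem:few} and~\ref{lem:many}, $\Theta(\lambda)\geq0$ for every $\lambda\vdash m$. So $p_1^NH_{n,k}$ is Schur-positive. If $w=\W^{n-k}\St^k$, this is the assertion, by Lemma~\ref{lem:hook}. In general, add $p_1^N(K_w-H_{n,k})$, which is Schur-positive by Theorem~\ref{thm:mcnamara}.
\end{proof}

\section{Schur-positive oriented posets}
\label{sec:main}

\subsection{The parity obstruction}

When the number of weak edges is even, no choice of further components yields a Schur-positive function.

\begin{proposition}
\label{prop:necessary}
Let $R_w$ be a closed ribbon and let $Q$ be any oriented poset. If $K_{R_w+Q}$ is Schur-positive, then $R_w$ has an odd number of weak edges.
\end{proposition}

\begin{proof}
Let $F=K_wK_Q$. Since $F$ and $K_w$ are symmetric and the ring of formal power series is an integral domain, $K_Q$ is symmetric. Let $n=|R_w|$, and choose $M\geq\deg F$ with $\binom Mn>M$. For $b\in\mathbb{R}_{>0}^M$ and $\lambda\vdash\deg F$, one has $s_\lambda(\emptyset|b)=s_{\lambda'}(b)>0$. As $F$ is non-zero and Schur-positive,
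\[
K_w(\emptyset|b)\,K_Q(\emptyset|b)=F(\emptyset|b)>0.
\]
So the polynomial $K_w(\emptyset|b)$ has no zero on the connected set $\mathbb{R}_{>0}^M$.

Any $n$ distinct letters can be arranged as a filling of $w$. So, by Proposition~\ref{prop:super}, the value of this polynomial at $b=(1,\ldots,1)$ is at least $\binom Mn-M>0$. It is therefore positive on $\mathbb{R}_{>0}^M$ and non-negative at $b=(1,0,\ldots,0)$. No filling of $w$ uses only the letter $\bar1$, since $w$ contains $\W$. Hence, again by Proposition~\ref{prop:super}, the value at $(1,0,\ldots,0)$ is $(-1)^{\ell-1}$, where $\ell$ is the number of weak edges. Thus $\ell$ is odd.
\end{proof}

\subsection{The classification}

\begin{theorem}
\label{thm:main}
Let $P$ be an oriented poset, each of whose components is a skew shape or a closed ribbon. The following are equivalent:
\begin{enumerate}
\item every closed ribbon among the components of $P$ has an odd number of weak edges;
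\item for all sufficiently large $N$, the disjoint union of $P$ and $N$ isolated points has a Schur-positive generating function;
\item there is an oriented poset $Q$ such that $K_{P+Q}$ is Schur-positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) holds and that the closed ribbons have $n_1,\ldots,n_r$ elements. An isolated point has generating function $p_1$. If $N\geq\sum_in_i^{5n_i}$, then Proposition~\ref{prop:sufficient} expresses $p_1^NK_P$ as a product of Schur-positive functions. Hence (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{prop:necessary}.
\end{proof}

Proposition~\ref{prop:sufficient} and Lemma~\ref{lem:notskew} give an explicit answer to Question~\ref{q:main}.

\begin{corollary}
\label{cor:answer}
For every $N\geq5^{25}$, the disjoint union of the pentagon \eqref{eq:pentagon} and $N$ isolated points has a Schur-positive generating function. It is not isomorphic to a skew shape and does not come from a labelling.
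\end{corollary}

\subsection{The number of isolated points}

No attempt has been made to optimize the bound in Corollary~\ref{cor:answer}. However, the number of points needed for this pentagon is well beyond the reach of an exhaustive search through oriented posets.

\begin{proposition}
If $N\leq58$, then $p_1^NH_{5,2}$ is not Schur-positive.
\end{proposition}

\begin{proof}
Let $r\geq5$ and $\lambda=(3^r)$. Transposing and rotating the three skew shapes involved shows that the coefficient of $s_\lambda$ in $p_1^{3r-5}H_{5,2}$ is
\[
f^{(r-1,r-1,r-3)}-f^{(r,r-1,r-4)}+f^{(r,r,r-5)}.
\]
By the hook-length formula, this is $(3r-5)!/\bigl((r+2)!\,(r+1)!\,(r-3)!\bigr)$ times
\[
12(r+2)(r+1)-48(r+1)(r-3)+42(r-3)(r-4)=6(r^2-27r+112).
\]
This is negative for $r=21$, so $p_1^{58}H_{5,2}$ is not Schur-positive. Multiplication by $p_1$ preserves Schur positivity, so neither is $p_1^NH_{5,2}$ for any smaller $N$.
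\end{proof}

\section{Perspectives}

\subsection{Connected posets}

All the counterexamples constructed here are disconnected. This paper does not decide whether a \emph{connected} oriented poset with a Schur-positive generating function must be a skew shape. By McNamara's theorem, a connected counterexample could not be cylindric.

\subsection{Thicker cylindric shapes}

It is natural to ask which other cylindric shapes occur as components of Schur-positive oriented posets. The proof of Proposition~\ref{prop:necessary} gives a necessary condition: the values of the generating function at the specializations $(\emptyset|b)$ must not change sign. The difficulty in proving sufficiency lies near the supersymmetric specializations at which the function vanishes. For closed ribbons, these are all handled by Lemma~\ref{lem:few}. Thicker shapes vanish at more specializations and would require a finer comparison.

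\begin{thebibliography}{99}

\bibitem{gessel_krattenthaler}
I.~M. Gessel and C.~Krattenthaler,
\emph{Cylindric partitions},
Trans. Amer. Math. Soc. \textbf{349} (1997), 429--479.

\bibitem{macdonald}
I.~G. Macdonald,
\emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{malvenuto}
C.~Malvenuto,
\emph{$P$-partitions and the plactic congruence},
Graphs Combin. \textbf{9} (1993), 63--73.

\bibitem{mcnamara}
P.~McNamara,
\emph{Cylindric skew Schur functions},
Adv. Math. \textbf{205} (2006), 275--312.

\bibitem{oo}
A.~Okounkov and G.~Olshanski,
\emph{Shifted Schur functions},
St. Petersburg Math. J. \textbf{9} (1998), 239--300.

\bibitem{orv}
G.~Olshanski, A.~Regev, and A.~Vershik,
\emph{Frobenius--Schur functions} (with an appendix by V.~Ivanov),
in Studies in Memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003, 251--299.

\bibitem{polya}
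G.~P\'olya,
\emph{\"Uber positive Darstellung von Polynomen},
Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{73} (1928), 141--145.

\bibitem{postnikov}
A.~Postnikov,
\emph{Affine approach to quantum Schubert calculus},
Duke Math. J. \textbf{128} (2005), 473--509.

\bibitem{stanley_ordered}
R.~P. Stanley,
\emph{Ordered Structures and Partitions},
Mem. Amer. Math. Soc. \textbf{119}, 1972.

\bibitem{vershik_kerov}
A.~M. Vershik and S.~V. Kerov,
\emph{Asymptotic theory of characters of the symmetric group},
Funct. Anal. Appl. \textbf{15} (1981), 246--255.

\end{thebibliography}

\end{document}
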